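\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\tRP}{\widetilde{\mathcal{RP}}}
\newcommand{\bRP}{\overline{\mathcal{RP}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\Ind}{\mathrm{Ind}^F_k}
\newcommand{\half}{[\tfrac12]}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
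\newcommand{\hot}[1]{\mathrm{H}_3(\SL(#1),\Z\half)_0}

\title[The third homology of $\mathrm{SL}_2$ of valued fields]
{The third homology of $\mathrm{SL}_2$ of valued fields: a short proof of Hutchinson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hutchinson described the third homology of $\SL$ of certain discretely valued fields, with $2$
inverted, in terms of the refined scissors congruence group of the residue field. We give a short
proof of his theorem from the defining relations. The specialization map is obtained as a sum over
cosets, and its kernel is controlled by one telescoping product. The proof uses no characters and
applies to every valuation of rank one for which the squares are open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Let $F$ be an infinite field, and let $\hot{F}$ be the kernel of the map from
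$\mathrm{H}_3(\SL(F),\Z\half)$ to $K_3^{\mathrm{ind}}(F)\half$. By work of Hutchinson, this kernel is
$\I_F\RP_1(F)\half$. Here $\RP_1(F)$ is the refined scissors congruence group, a module over the group
ring of $F^\times/(F^\times)^2$, and $\I_F$ is the augmentation ideal.

Suppose that $F$ has a discrete valuation $v$ with residue field $k$, and that all elements close enough
to $1$ are squares. The main theorem of \cite{hut:dv} (Theorem 6.1 there) says that specialization gives
an isomorphism
\[
\I_F\bRP_1(F)\half\;\cong\;\I_F\bigl(\Ind\bRP_1(k)\half\bigr).
\]
The bar indicates that a submodule killed by $3$ has been factored out. Its companion,
\cite[Proposition 7.1]{hut:dv}, restores that submodule. It yields a surjection
\[
\hot{F}\to \I_k\RP_1(k)\half\oplus\RP_1(k)\half
\]
and identifies the kernel, which is killed by $3$.

We reprove both results (Theorem \ref{thm:main} and Proposition \ref{prop:three}), with no restriction on
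the residue field. The valuation may have any subgroup of $\R$ as its value group.

The central point is that if $v(a)>0$, then every square class $\an{b}$ fixes the symbol $[a]$ in the
part of the module where $\an{-1}=1$. Put $m=(\an{b}-1)[a]$. A five-term relation shows that $m$ is
fixed by the square class of
\[
w_n=\frac{1-a^nb}{1-a^{n+1}b}\qquad\text{for every } n\in\Z .
\]
A long product of consecutive $w_n$ telescopes to $b$, up to factors which already fix $m$. But $\an{b}$
negates $m$, and so $m=0$.

\begin{rem}
The proof in \cite{hut:dv} sets up a local-global principle for the characters of
$F^\times/(F^\times)^2$. It then treats one character by a parity argument, and the others by locating the
last step of the unit filtration on which they are nontrivial. The telescoping product replaces all of
this.

Two inputs to that proof are also shortened here. The existence of the specialization map is checked in
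\cite[Theorem 4.9]{hut:rbl} and \cite[Appendix A]{hut:dv} by a case analysis, which in the latter has nine
cases, most with subcases. We obtain it from formula \eqref{eq:sum}. The relation $\an{-x}[x]=[x]$ is
derived in \cite{hut:dv} from an identity proved in \cite[Section 3]{hut:rbl}. We obtain it by
interchanging two points in the five-term relation.

Hutchinson later streamlined and strengthened his results for complete fields in
\cite[Section 3]{hut:q}; see also \cite{hmm}. That treatment still works character by character, and it
quotes both of the inputs just mentioned. We do not reprove the strengthening.
\end{rem}

\begin{rem}
Several ideas below are borrowed. Reading the five-term relation as the boundary of five points of $\PP$
goes back to Dupont and Sah \cite{ds} and Suslin \cite{sus}. The refined cross-ratio is Hutchinson's
\cite{hut:cplx}, and alternating chains were used in this setting by Wendt \cite{wendt}. Formula
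\eqref{eq:sum} is the usual transfer formula for cochains.

From \cite{hut:dv} we keep the reduction to the symbols $[a]$ with $v(a)>0$, by way of an inverse to the
specialization map. Our proof of Proposition \ref{prop:plus} is that of \cite[Theorem 4.3]{hut:dv}, with
idempotents in place of characters. The relation $S_{x,ax}$ also appears in the proof of
\cite[Theorem 6.1]{hut:dv}, for one value of $x$ adapted to a given character. What we add is to use it
along the whole orbit $a^{\Z}b$, for an arbitrary $b$.
\end{rem}

\subsection{Layout of the article}
Section \ref{sec:review} recalls the definitions and rewrites them in terms of cocycles on $\PP$.
Section \ref{sec:minus} identifies $\bRP_1(F)\half$ with an eigenspace of $\an{-1}$. Section
\ref{sec:val} constructs the specialization map and finds its kernel. The main theorem is proved in
section \ref{sec:main}. Up to that point we take only the definitions from earlier work. Section
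\ref{sec:three} deals with the $3$-torsion and, using results of \cite{hut:cplx,hut:rbl}, translates the
outcome into homology.

\subsection{Some notation}
For a field $F$ we put $\RR_F=\Z[F^\times/(F^\times)^2]$. The class of $x\in F^\times$ is written
$\an{x}$, and the elements $\pf{x}=\an{x}-1$ generate the ideal $\I_F$. We say that $x$ \emph{fixes} an
element $m$ of a module if $\an{x}m=m$.

We write $A\half$ for $A\otimes\Z\half$. An $\RR_F\half$-module splits as $A=A^+\oplus A^-$, where
$\an{-1}$ acts on $A^\pm$ as $\pm1$. When calculating in $A^\pm$, we use the same name for an element of
$A$ and for its component.

\section{Review: Scissors congruence groups and cocycles}\label{sec:review}
In this section $F$ is any field.

\subsection{The modules}
The definitions are those of \cite{hut:rbl} and \cite[Section 2]{hut:dv}. If $|F|\geq4$, the
$\RR_F$-module $\RP(F)$ has generators $[x]$, for $x\in F\setminus\{0,1\}$, and relations
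\[
S_{x,y}:\quad [x]-[y]+\an{x}\Bigl[\frac{y}{x}\Bigr]
-\an{x^{-1}-1}\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]+\an{1-x}\Bigl[\frac{1-x}{1-y}\Bigr]=0
\]
for $x\neq y$. Imposing the further relations $[x]+\an{-1}[x^{-1}]=0$ gives $\tRP(F)$. In this quotient
\[
C_F=[x]+\an{-1}[1-x]
\]
does not depend on $x$ \cite[Section 3.2]{hut:rbl}. Replacing $x$ by $1-x$ gives $\an{-1}C_F=C_F$.
Applying $[1/(1-x)]=[x]-C_F$ three times gives $3C_F=0$. Put $\D_F=\RR_FC_F$ and
$\bRP(F)=\tRP(F)/\D_F$.

The rule $[x]\mapsto\pf{x}\pf{1-x}$ defines a homomorphism $\lambda_1:\RP(F)\to\I_F^2$, with kernel
$\RP_1(F)$. It also defines homomorphisms from $\tRP(F)$ and $\bRP(F)$ to $\I_F^2/(1+\an{-1})\I_F$, with
kernels $\tRP_1(F)$ and $\bRP_1(F)$.

For the two smallest fields, the conventions of \cite{hut:dv} give the following. The module
$\tRP(\F_3)$ has the presentation above, with one generator and no five-term relations, and
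$C_{\F_3}=0$. The module $\tRP(\F_2)$ has order $3$ and is generated by an element $C_{\F_2}$.

So for every field,
\[
M(F):=\bRP(F)\half
\]
is the $\RR_F\half$-module with generators $[x]$, subject to the relations $S_{x,y}$ and
\begin{equation}\label{eq:sym}
\an{-1}[x^{-1}]=\an{-1}[1-x]=-[x].
\end{equation}
We set $[0]=[1]=[\infty]=0$ in $M(F)$.

\subsection{Cocycles}\label{sec:cocycles}
Let $A$ be an $\RR_F\half$-module and let $f:\PP(F)^4\to A$ be a function. Given points
$p_0,p_1,\dots$, we abbreviate $f(p_0,p_1,p_2,p_3)$ to $f_{0123}$, and so on. Put
\[
(\delta f)_{01234}=f_{1234}-f_{0234}+f_{0134}-f_{0124}+f_{0123}.
\]
We call $f$ \emph{equivariant} if $f(gp)=\an{\det g}f(p)$ for all $g\in\GL(F)$ and all quadruples $p$.
We call it a \emph{cocycle} if it is equivariant and alternating and $\delta f=0$. Since $2$ is
invertible, an alternating function vanishes on tuples with a repeated entry.

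Suppose that $f$ is equivariant, and write $f(x)=f(0,\infty,1,x)$. The maps sending $z$ to
\[
\frac{z}{x},\qquad \frac{1-x^{-1}}{1-z^{-1}},\qquad \frac{1-x}{1-z}
\]
carry $(0,\infty,x)$, $(0,1,x)$ and $(\infty,1,x)$ respectively to $(0,\infty,1)$. Their determinants are
$x$, $x^{-1}-1$ and $1-x$ modulo squares. Hence $\delta f(0,\infty,1,x,y)$ is the left side of $S_{x,y}$,
with $f(\cdot)$ in place of $[\,\cdot\,]$. Likewise $z^{-1}$ and $1-z$ have determinant $-1$, so
\begin{equation}\label{eq:swap}
f(\infty,0,1,x)=\an{-1}f(x^{-1}),\qquad f(1,\infty,0,x)=\an{-1}f(1-x).
\end{equation}

\begin{lem}\label{lem:cocycle}\
\begin{enumerate}
\item Every cocycle $f$ with values in $A$ gives a homomorphism $M(F)\to A$, $[x]\mapsto f(x)$.
\item There is a cocycle $c=c_F$ with values in $M(F)$ such that $c(0,\infty,1,x)=[x]$ for all
$x\in\PP(F)$.
\item In $M(F)$ we have $\an{-x}[x]=[x]$ for all $x\in F^\times$.
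\end{enumerate}
\end{lem}

\begin{proof}
(1) We have just seen that the elements $f(x)$ satisfy the defining relations.

(2) A quadruple of distinct points can be written as $g(0,\infty,1,x)$, with $x$ unique and $g$ unique up
to a scalar. Let $c$ take the value $\an{\det g}[x]$ there, and $0$ on all other quadruples. Then $c$ is
equivariant, and $\delta c$ vanishes on quintuples of distinct points. By \eqref{eq:sym} and
\eqref{eq:swap}, $c$ is alternating in its first three variables.

We claim that $c_{0123}+c_{0132}=0$ for distinct $p_0,\dots,p_3$. For $\F_2$ there is nothing to check,
and for $\F_3$ this is the relation $[-1]+\an{-1}[-1]=0$. Otherwise choose a fifth point $p_4$. Adding
$(\delta c)_{01234}$ and $(\delta c)_{01324}$ gives
\begin{equation}\label{eq:two}
(c_{1234}+c_{1324})-(c_{0234}+c_{0324})+(c_{0123}+c_{0132})=0.
\end{equation}
The first two brackets vanish, which proves the claim. So $c$ is alternating. Then $\delta c$ is
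alternating as well, and hence vanishes on the remaining quintuples.

(3) For $x\neq1$ we have $-[x]=c(0,\infty,x,1)=\an{x}[x^{-1}]=-\an{-x}[x]$.
\end{proof}

\section{The eigenspaces of $\an{-1}$}\label{sec:minus}
In this section we remove the map $\lambda_1$ from the problem.

\begin{prop}\label{prop:plus}
For every field $F$ we have $\bRP_1(F)\half=M(F)^+$.
\end{prop}

\begin{proof}
Since $\an{-1}$ acts as $-1$ on $\I_F^2/(1+\an{-1})\I_F$, the left side contains $M(F)^+$. We must show
that it meets $M(F)^-$ trivially.

Let $e_x$ be the idempotent $\frac14\pf{x}\pf{1-x}$. In $M(F)^-$ we have $\an{x}[x]=-[x]$ and
$[x]=[1-x]$, so $e_x[x]=[x]$. The classes of $x$, $y$, $1-x$ and $1-y$ all act as $-1$ on
$e_xe_yM(F)^-$. So if $t$ is one of the last three arguments in $S_{x,y}$, then $\an{t}$ both fixes and
negates $e_xe_y[t]$, which must be zero. Multiplying $S_{x,y}$ by $e_xe_y$ therefore gives
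\[
e_y[x]=e_x[y]\quad\text{in }M(F)^-.
\]

Now let $z=\sum r_i[x_i]$, with $r_i\in\RR_F\half^-$, lie in $\bRP_1(F)\half$. Then $\sum r_ie_{x_i}$
lies in both eigenspaces of $\RR_F\half$, so it is zero. Hence $e_yz=(\sum r_ie_{x_i})[y]=0$ for every
$y$. It follows that $z=\prod_i(1-e_{x_i})z$, and this is zero because $1-e_{x_i}$ kills $r_i[x_i]$.
\end{proof}

\section{Valuations and specialization}\label{sec:val}
In this section $v$ is any valuation on $F$. Let $\OO$ be its ring and $k$ its residue field. Put
$U=\OO^\times$, and let $U_1$ be the kernel of $U\to k^\times$. For an $\RR_k$-module $A$, put
$\Ind A=\RR_F\otimes_{\Z[U]}A$.

The reduction map $\PP(F)\to\PP(k)$, $p\mapsto\bar p$, is compatible with the action of $\GL(\OO)$. This
group is transitive on triples of points with distinct reductions, since such a triple is spanned by
vectors $\mathbf{u}$, $\mathbf{u}'$, $\mathbf{u}+\mathbf{u}'$ for some basis $\mathbf{u},\mathbf{u}'$ of
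$\OO^2$.

Let $\LL\subset M(F)$ be the submodule generated by the $[a]$ with $v(a)>0$. By \eqref{eq:sym}, it
contains $[x]$ whenever $\bar x\in\{0,1,\infty\}$.

\begin{prop}\label{prop:spec}
There is a surjective homomorphism of $\RR_F$-modules
\[
S_v:M(F)\to\Ind M(k),\qquad [x]\mapsto1\otimes[\bar x],
\]
and its kernel is $\LL$.
\end{prop}

\begin{proof}
\emph{Existence.} Let $K=F^\times\GL(\OO)$. For $p\in\PP(F)^4$ put
\begin{equation}\label{eq:sum}
s(p)=\sum_{g\in K\backslash\GL(F)}\an{\det g}\otimes c_k(\overline{gp}).
\end{equation}
(For discrete $v$, the cosets are the vertices of the Bruhat--Tits tree.) Each term depends only on the
coset $Kg$, because $c_k$ is equivariant. It vanishes unless $gp_0,gp_1,gp_2$ have distinct reductions.
This happens for at most one coset, by the transitivity just noted and because only scalars fix three
points.

Each term is an alternating function of $p$ killed by $\delta$, and reindexing the sum shows that $s$ is
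equivariant. So $s$ is a cocycle. As $s(0,\infty,1,x)=1\otimes[\bar x]$, Lemma \ref{lem:cocycle}(1) gives
$S_v$. It is surjective and it kills $\LL$.

\emph{The kernel.} Put $Q=M(F)/\LL$, and let $q$ be the image of $c_F$ in $Q$. A quadruple with exactly
three distinct reductions can be permuted, and then moved by $\GL(\OO)$, to some $(0,\infty,1,x)$ with
$\bar x\in\{0,1,\infty\}$. So $q$ vanishes on it. If $\bar p_0,\dots,\bar p_3$ are distinct and
$\bar p_0'=\bar p_0$, the equation $\delta q(p_0,p_0',p_1,p_2,p_3)=0$ therefore reads
\[
q(p_0',p_1,p_2,p_3)=q(p_0,p_1,p_2,p_3).
\]
By alternation the same holds in each variable. Thus $q(p)$ depends only on $\bar p$ when the entries of
$\bar p$ are distinct.

Choose any section $\sigma:\PP(k)\to\PP(F)$ of the reduction map, and put $f(\xi)=q(\sigma\xi)$ for
$\xi\in\PP(k)^4$. Then $f$ is alternating and $\delta f=0$. By the previous paragraph,
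\[
f(\bar h\xi)=q(h\sigma\xi)=\an{\det h}f(\xi)\qquad\text{for }h\in\GL(\OO),
\]
all three terms being zero if $\xi$ has a repeated entry. Taking $h=\mathrm{diag}(u,1)$ with $u\in U_1$
shows that $f$ takes values in the invariants $Q^{U_1}$, which form an $\RR_k\half$-module. The same
equation then says that $f$ is a cocycle over $k$.

Lemma \ref{lem:cocycle}(1) now gives a map $M(k)\to Q^{U_1}$, and hence an $\RR_F$-homomorphism
$\Ind M(k)\to Q$. It sends $1\otimes[\bar x]$ to $[x]$ for every $x$. So $S_v$ is injective on $Q$.
\end{proof}

\section{The main theorem}\label{sec:main}
In this section we carry out the telescoping argument and deduce the theorem.

\begin{lem}\label{lem:tel}
Let $F$ be a field, let $a\in F\setminus\{0,1\}$ and let $b\in F^\times$. Suppose that $1-a^Nb$ and
$1-a^Nb^{-1}$ are squares for some $N\geq1$. Then $\pf{b}[a]=0$ in $M(F)^+$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cocycle}(3), $\pf{x}[x]=0$ in $M(F)^+$ for all $x\in F^\times$. In particular $a$ fixes
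$[a]$, so we may assume that $b\notin a^{\Z}$. Put $m=\pf{b}[a]$, and for $n\in\Z$ put
\[
x_n=a^nb,\qquad w_n=\frac{1-x_n}{1-x_{n+1}}.
\]
The relation $S_{x_n,x_{n+1}}$ is
\[
[x_n]-[x_{n+1}]+\an{x_n}[a]-\an{x_n^{-1}-1}[aw_n]+\an{1-x_n}[w_n]=0.
\]
Multiply it by $(1+\an{a})\pf{b}\pf{w_n}$. Since $(1+\an{a})\pf{t}=(1+\an{a})\pf{at}$ for all $t$, this
multiplier is divisible by each of $\pf{x_n}$, $\pf{x_{n+1}}$, $\pf{aw_n}$ and $\pf{w_n}$. Only the middle
term survives, and it gives $2\pf{w_n}m=0$. So every $w_n$ fixes $m$, and hence so does
\[
\prod_{n=-N}^{N-1}w_n=\frac{1-a^{-N}b}{1-a^Nb}=-a^{-N}\,b\cdot\frac{1-a^Nb^{-1}}{1-a^Nb}.
\]
Now $-1$, $a$ and all squares fix $m$. Therefore $b$ fixes $m$. But $\an{b}\pf{b}=-\pf{b}$, so $m=-m$ and
$m=0$.
\end{proof}

\begin{lem}\label{lem:aug}
If $A$ is an $\RR_F\half$-module and $z\in\I_FA$, then $z\in\I_F\half\,z$.
\end{lem}

\begin{proof}
Write $z=\sum\pf{b_i}z_i$ and put $e=\prod\frac12(1+\an{b_i})$. Then $ez=0$ and $1-e\in\I_F\half$.
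\end{proof}

\begin{thm}\label{thm:main}
Let $v:F^\times\to\R$ be a nontrivial valuation with residue field $k$. Suppose that $1+t$ is a square in
$F$ whenever $v(t)$ is sufficiently large. Then $S_v$ induces an isomorphism of $\RR_F$-modules
\[
\I_F\bRP_1(F)\half\;\cong\;\I_F\bigl(\Ind\bRP_1(k)\half\bigr).
\]
\end{thm}

\begin{proof}
Since $-1\in U$, we have $(\Ind M(k))^+=\Ind(M(k)^+)$. So Propositions \ref{prop:plus} and
\ref{prop:spec} give an exact sequence
\[
0\to\LL^+\to\bRP_1(F)\half\xrightarrow{\;S_v\;}\Ind\bRP_1(k)\half\to0.
\]
In particular, the map in the theorem is surjective.

If $v(a)>0$ and $b\in F^\times$, then $v(a^Nb^{\pm1})\to\infty$ as $N\to\infty$, so Lemma \ref{lem:tel}
applies. Hence $\I_F\LL^+=0$. An element $z$ of the kernel of our map lies in $\LL^+$, and Lemma
\ref{lem:aug} gives $z\in\I_F\half\,z=0$.
\end{proof}

For discrete $v$, the hypothesis follows from the condition $U_n\subset U_1^2$ of
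\cite[Theorem 6.1]{hut:dv}, where $U_n=\{1+t: v(t)\geq n\}$. That theorem is thus proved.

\section{$3$-torsion and the application to $\mathrm{H}_3(\SL(F),\Z\half)$}\label{sec:three}
In this section we lift $S_v$ to the module $\tM(F):=\tRP(F)\half$ and deduce the unreduced form of the
theorem.

\subsection{Lifting the specialization map}
As in \cite{hut:q}, we put $[0]=C_k$, $[1]=0$ and $[\infty]=-C_k$ in $\tM(k)$. Since $\an{-1}C_k=C_k$ and
$3C_k=0$, we then have
\begin{equation}\label{eq:symt}
[x]+\an{-1}[x^{-1}]=0,\qquad [x]+\an{-1}[1-x]=C_k
\end{equation}
for all $x\in\PP(k)$. For $g\in\GL(k)$ and $x\in\PP(k)$, define
\[
\tc\bigl(g(0,\infty,1,x)\bigr)=\an{\det g}[x],\qquad \gamma\bigl(g(0,\infty,1)\bigr)=\an{\det g}C_k .
\]
Let both functions be zero when their first three arguments are not distinct. The function $\gamma$ is
symmetric, because matrices of determinant $\pm1$ realize all permutations of $0,\infty,1$.

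\begin{lem}\label{lem:lift}
For every field $k$ we have $\delta\tc=0$ on $\PP(k)^5$.
\end{lem}

\begin{proof}
On quintuples of distinct points this is the five-term relation. So it is enough to show that $\delta\tc$
is alternating. We claim that for all quadruples
\begin{align*}
\tc_{0123}+\tc_{1023}&=0,\\
\tc_{0123}+\tc_{0213}&=-\gamma_{012},\\
\tc_{0123}+\tc_{0132}&=\gamma_{123}-\gamma_{023}.
\end{align*}
From \eqref{eq:swap} and \eqref{eq:symt} we get the first formula, and also
$\tc_{0123}+\tc_{2103}=\gamma_{012}$. Hence $\tc_{0213}=-\tc_{2013}=\tc_{1023}-\gamma_{012}$, which gives
the second.

For distinct points, the third formula follows from the second and from \eqref{eq:two} applied to $\tc$.
(If $k=\F_3$ there is no fifth point, but then $\gamma=0$ and $\tc=c_k$.) If $p_0=p_1$ or $p_2=p_3$, both
sides vanish. Both sides are antisymmetric in $p_0,p_1$ and symmetric in $p_2,p_3$, so only the case
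$p_3=p_0$ remains. There the formula reads $\tc_{0120}=\gamma_{120}$, which holds because $[0]=C_k$.

Now add $(\delta\tc)_{01234}$ to the same expression with $p_i$ and $p_{i+1}$ interchanged. The terms
omitting $p_i$ or $p_{i+1}$ cancel. By the claim, the others add up to
\begin{align*}
i=0:&\quad 0,\\
i=1:&\quad \gamma_{012}-\gamma_{012},\\
i=2:&\quad -\gamma_{123}+\gamma_{023}+(\gamma_{123}-\gamma_{023}),\\
i=3:&\quad (\gamma_{234}-\gamma_{134})-(\gamma_{234}-\gamma_{034})+(\gamma_{134}-\gamma_{034}).
\end{align*}
Each of these is zero.
\end{proof}

Use $\tc$ in place of $c_k$ in \eqref{eq:sum}. As before, the sum has at most one nonzero term. It is
equivariant, killed by $\delta$, and antisymmetric in the first two variables. By section
\ref{sec:cocycles}, its values at the quadruples $(0,\infty,1,x)$ satisfy the relations defining
$\tRP(F)$. We obtain a surjective homomorphism
\[
\tilde S_v:\tM(F)\to\Ind\tM(k),\qquad [x]\mapsto1\otimes[\bar x],
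\]
which lifts $S_v$ and, by \eqref{eq:symt}, sends $C_F$ to $1\otimes C_k$. This is the map of
\cite[Appendix A]{hut:dv}, with $2$ inverted.

\subsection{The unreduced theorem}
By \cite[Lemma 3.3]{hut:rbl}, for any field $F$ the map $\lambda_1$ sends the kernel of
$\RP(F)\to\tRP(F)$ onto $(1+\an{-1})\I_F$, with kernel killed by $4$. Thus
$\RP_1(F)\half=\tRP_1(F)\half$. Since $\D_F\subset\tM(F)^+$, Proposition \ref{prop:plus} now gives
\[
\RP_1(F)\half=\tM(F)^+.
\]
Following \cite{hut:dv}, let $\D_F(v)$ be the kernel of $\tilde S_v$ on $\I_F\D_F$. It is killed by $3$.

\begin{prop}\label{prop:three}
Under the hypotheses of Theorem \ref{thm:main}, the map
\[
\tilde S_v:\I_F\RP_1(F)\half\to\I_F\bigl(\Ind\RP_1(k)\half\bigr)
\]
is surjective with kernel $\D_F(v)$.
\end{prop}

\begin{proof}
A surjection remains surjective on taking $+$-parts and multiplying by $\I_F$. The kernel contains
$\D_F(v)$. Conversely, an element $z$ of the kernel has image zero in $M(F)$, by Theorem \ref{thm:main}.
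So $z\in\D_F$, and then $z\in\I_F\D_F$ by Lemma \ref{lem:aug}.
\end{proof}

To pass to homology we use the refined Bloch group $\RB(F)$, which is the kernel of a homomorphism from
$\RP_1(F)$ to a module with trivial action. Lemma \ref{lem:aug} shows that
$\I_F\RP_1(F)\half=\I_F\RB(F)\half$. This module is isomorphic to $\hot{F}$ when $F$ is infinite
\cite[Lemma 5.2]{hut:cplx}, and is zero when $F$ is finite \cite[Lemma 7.1]{hut:cplx}.

\begin{cor}
Suppose that the valuation in Theorem \ref{thm:main} is discrete. Then each uniformizer $\pi$ determines
an exact sequence
\[
0\to\D_F(v)\to\hot{F}\to\I_k\RP_1(k)\half\oplus\RP_1(k)\half\to0.
\]
The first summand on the right is $\hot{k}$ if $k$ is infinite, and zero if $k$ is finite.
\end{cor}

\begin{proof}
Put $A=\RP_1(k)\half$. Then $\Ind A$ is the direct sum of the two copies $(1\pm\an{\pi})\otimes A$ of
$A$, on which $\an{\pi}$ acts as $\pm1$. Hence $\I_F\Ind A\cong\I_kA\oplus A$. Now apply Proposition
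\ref{prop:three}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ds} J.~L. Dupont and C.-H. Sah, \emph{Scissors congruences II}, J. Pure Appl. Algebra 25 (1982),
159--195.

\bibitem{hut:cplx} K.~Hutchinson, \emph{A Bloch--Wigner complex for $\mathrm{SL}_2$}, J. K-Theory 12
(2013); arXiv:1107.0264.

\bibitem{hut:rbl} K.~Hutchinson, \emph{A refined Bloch group and the third homology of $\mathrm{SL}_2$ of
a field}, J. Pure Appl. Algebra 217 (2013); arXiv:1101.3279.

\bibitem{hut:dv} K.~Hutchinson, \emph{The third homology of $\mathrm{SL}_2$ of fields with discrete
valuation}, J. Pure Appl. Algebra 221 (2017); arXiv:1204.5709.

\bibitem{hut:q} K.~Hutchinson, \emph{The third homology of $\mathrm{SL}_2(\mathbb{Q})$}, J. Algebra 570
(2021); arXiv:1906.11650.

\bibitem{hmm} K.~Hutchinson, B.~Mirzaii and F.~Y. Mokari, \emph{The homology of $\mathrm{SL}_2$ of
discrete valuation rings}, Adv. Math. 402 (2022); arXiv:2007.11159.

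\bibitem{sus} A.~A. Suslin, \emph{$K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. 183
(1991), 217--239.

\bibitem{wendt} M.~Wendt, \emph{Homology of $\mathrm{SL}_2$ over function fields I: parabolic
subcomplexes}, arXiv:1404.5825.

\end{thebibliography}
\end{document}
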